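\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\ro}{\mathord{\texttt{(}}}
\newcommand{\rc}{\mathord{\texttt{)}}}
\newcommand{\so}{\mathord{\texttt{[}}}
\newcommand{\sqc}{\mathord{\texttt{]}}}

\title{A short proof of an upper bound for 1324-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Encoding each 1324-avoiding permutation by a tree and a binary word, we give a short, self-contained proof that there are at most $13.5^n$ such permutations of length $n$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions and Earlier Bounds}
A sequence of distinct numbers \emph{avoids} the pattern $q$ if none of its subsequences has its entries in the same relative order as $q$. Thus a permutation avoids 1324 if it has no subsequence $a\,c\,b\,d$ with $a<b<c<d$. Let $S_n(1324)$ be the number of such permutations of length $n$. The limit
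\[L(1324)=\lim_{n\rightarrow\infty}\sqrt[n]{S_n(1324)}\]
exists and is finite \cite{arratia,marcus}, but its value is not known.

Claesson, Jel\'{\i}nek and Steingr\'{\i}msson \cite{claesson} proved that $L(1324)\leq 16$ by coloring the entries red and blue. B\'ona turned this coloring into a pair of words over four letters and obtained $7+4\sqrt{3}$ in \cite{bona-upper}. In \cite{bona-record} he reached
\begin{equation}\label{record} L(1324)\leq 13.73718 \end{equation}
by imposing an infinite family of constraints that link the two words, and numerically locating a root of a polynomial of degree seven. Bevan, Brignall, Elvey Price and Pantone \cite{bbep} lowered the bound to $13.5$. Their proof places the permutation in a staircase, encodes it by a binary word and a two-cell permutation called a \emph{domino}, converts dominoes to arch configurations, and counts these by solving a functional equation with a catalytic variable. Recently, Brignall \cite{brignall} obtained $13.167248$ from a weighted version of that enumeration, together with shuffle automata and a computer-checked certificate.

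In this paper we give a simpler proof of (\ref{record}), in the stronger form $S_n(1324)\leq 13.5^n$. We write the permutation as a word of brackets, cut the word into pieces, and observe that the pieces form a tree from which the word can be rebuilt. The trees are counted by the equation $F=1/(1-xF)^2$. No staircase, catalytic variable or numerical computation is needed, and the only outside result that we use is the Lagrange inversion formula.

Several of the ideas come from earlier work. The coloring is that of \cite{claesson,bona-upper}. The constant $13.5$, and the plan of keeping a binary word along with a structure in which one kind of crossing is forbidden, are from \cite{bbep}; our bracket word takes the place of their domino. Bracket words with this forbidden crossing also occur in the Lehman--Lenormand code for planar maps (see \cite{cori}). Lemma \ref{tree} adapts the meandering trees that Fang, Fusy and Nadeau \cite{ffn} attach to Tamari intervals. They note that the tree property follows by deletion and induction, and they invert their map by a planar closure; we get both facts from one induction. As far as we know, these trees have not been applied to 1324-avoiding permutations before.

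\section{Words of brackets}
\subsection{Coloring}
Let $p$ be a 1324-avoiding permutation of length $n$. Scan $p$ from left to right. Make the entry $x$ blue if it is preceded by red entries $a$ and $c$ such that $a\,c\,x$ is a 132-pattern, and make it red if not. In the first case we call $a$ and $c$ \emph{witnesses} for $x$. By construction, the red entries avoid 132.

\begin{proposition}[\cite{claesson,bona-upper}]\label{colors}
Any entry that lies to the right of a smaller blue entry is blue. Moreover, the blue entries avoid 213.
\end{proposition}

\begin{proof}
Let $x$ be blue, with witnesses $a$ and $c$, and let $y>x$ lie to its right. Then $y<c$, since $a\,c\,x\,y$ is not a 1324-pattern. So $a$ and $c$ are witnesses for $y$ too.

Now suppose that $y\,x\,u$ is a blue 213-pattern, and let $a$ and $c$ be witnesses for $x$. If $a$ precedes $y$, then $a\,y\,x\,u$ is a 1324-pattern. Otherwise the red entry $c$ lies to the right of $y$, so $c<y<u$ by the first claim, and $a\,c\,x\,u$ is a 1324-pattern.
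\end{proof}

\subsection{Encoding}
We consider words whose letters are grouped into \emph{pairs}. A \emph{round} pair consists of a $\ro$ and a later $\rc$, and a \emph{square} pair consists of a $\so$ and a later $\sqc$. The two letters of a pair are \emph{mates}, and the pairing is regarded as part of the word. Two pairs \emph{cross} if their letters alternate. Call a word \emph{admissible} if any two pairs that cross do so in the order $\so\,\ro\,\sqc\,\rc$. In other words, pairs of the same shape never cross, and no two pairs appear in the order $\ro\,\so\,\rc\,\sqc$.

Each entry $x$ of $p$ gets a pair, as follows.
\begin{enumerate}
\item If $x$ is red, let $m(x)$ be the leftmost red entry that is at most $x$. Write $\rc$ in place of $x$, and insert its mate just before the place of $m(x)$.
\item If $x$ is blue, let $M(x)$ be the rightmost blue entry that is at least $x$. Write $\so$ in place of $x$, and insert its mate just after the place of $M(x)$.
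\end{enumerate}
Brackets inserted at the same entry are ordered so that their pairs are nested. In this way each red entry turns into a \emph{block} $\ro^k\,\rc$ and each blue entry into a block $\so\,\sqc^k$, where $k\geq 0$ depends on the entry. Let $w(p)$ be the concatenation of the $n$ blocks. Let $z(p)$ be the binary word that lists the colors of the values $1,2,\ldots,n$.

\begin{example}\label{ex}
In $p=364152$, the blue entries are $4$ and $5$. If we mark each bracket with the entry that owns it, then the six blocks of $w(p)$ are
\[\ro_6\ro_3\rc_3\qquad \rc_6\qquad \so_4\qquad \ro_2\ro_1\rc_1\qquad \so_5\sqc_5\sqc_4\qquad \rc_2 .\]
The marks are not part of $w(p)$.
\end{example}

\begin{lemma}\label{encode}
The word $w(p)$ is admissible, and $p$ is determined by $w(p)$ and $z(p)$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be red, with $x$ to the left of $y$. If $x<y$, then $m(y)$ is weakly to the left of $m(x)$, so the pair of $x$ is nested in that of $y$. If $x>y$, then $m(y)$ is to the right of $x$, since otherwise $m(y)\,x\,y$ would be a red 132-pattern; so the two pairs are disjoint. Hence round pairs do not cross, and they tell us the relative order of the red entries. The same holds for square pairs and blue entries, by the mirror argument with $M$ and 213.

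Suppose that the pairs of a red entry $x$ and a blue entry $y$ appear as $\ro\,\so\,\rc\,\sqc$. These four brackets lie in the blocks of $m(x)$, $y$, $x$, $M(y)$. As the colors alternate, these are four distinct entries of $p$, in this order. We have $x<y$ by Proposition \ref{colors}, so $m(x)<x<y<M(y)$. This is a 1324-pattern, a contradiction.

Finally, $w(p)$ gives the color of each position and the relative order within each color, while $z(p)$ gives the set of values of each color. These data determine $p$.
\end{proof}

\section{A connection between words and trees}
\subsection{Cutting a word into pieces}
Let $w$ be any admissible word with $n$ pairs. Cut $w$ just after every $\so$ and just before every $\rc$. Thus each pair makes one cut, which lies between its two letters. The cuts are distinct, since adjacent letters $\so\,\rc$ would force the crossing $\ro\,\so\,\rc\,\sqc$. So $w$ falls into $n+1$ \emph{pieces}. A $\so$ can only be the last letter of its piece, and a $\rc$ can only be the first.

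Let $T(w)$ be the graph that has a vertex for each piece, and for each pair an edge joining the two pieces that contain its letters. Each vertex is labeled by the word it carries, and each edge remembers which two letters it joins. The order of the pieces is \emph{not} recorded.

\begin{example}
The word of Example \ref{ex} is cut as
\[\ro_6\ro_3\ \big|\ \rc_3\ \big|\ \rc_6\so_4\ \big|\ \ro_2\ro_1\ \big|\ \rc_1\so_5\ \big|\ \sqc_5\sqc_4\ \big|\ \rc_2 .\]
If we number the pieces $0,1,\ldots,6$ from the left, then $T(w)$ is the path that visits them in the order $1,0,2,5,4,3,6$.
\end{example}

The next lemma is the heart of the proof.

\begin{lemma}\label{tree}
If $w$ is admissible, then $T(w)$ is a tree, and the order of the pieces can be recovered from $T(w)$. In particular, $T(w)$ determines $w$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Call a piece \emph{good} if it contains a $\ro$ but no $\so$, or a $\sqc$ but no $\rc$.

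\emph{There is a good piece.} If $w$ has no round brackets, take any piece containing a $\sqc$. Otherwise, consider the last $\ro$ of $w$. Its mate is the next round bracket. If the piece of this $\ro$ is not good, then it ends in a $\so$. This $\so$ lies inside our round pair, and by admissibility so does its mate. The piece containing that $\sqc$ lies strictly between the pieces of the two round brackets. So it contains no $\rc$, and is good.

\emph{A good piece reveals a neighbor.} Suppose that the piece $u$ contains a $\ro$ but no $\so$. Then $u$ is not the last piece, and the cut at its end is made by a $\rc$ that starts the next piece. No round bracket separates this $\rc$ from the last $\ro$ of $u$, so the two are mates. That is, the edge at the last $\ro$ of $u$ leads to the piece just after $u$. Symmetrically, if the piece $v$ contains a $\sqc$ but no $\rc$, then the edge at the first $\sqc$ of $v$ leads to the piece just before $v$.

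So, looking only at $T(w)$, we can find an edge $e$ with ends $u$ and $v$ such that $v$ comes just after $u$. The cut between them is the one made by the pair $e$. Erase this pair. The remaining word $w'$ is admissible, and it has the same cuts as $w$ except for the one between $u$ and $v$. Hence $T(w')$ is obtained from $T(w)$ by contracting $e$, and labeling the new vertex by $uv$ with the two letters of $e$ erased. By induction, $T(w')$ is a tree and we can recover the order of its vertices. Therefore $T(w)$ is a tree, and we get the order of its vertices by putting $u,v$ in place of the new vertex.
\end{proof}

\subsection{Counting the trees}
Each block of $w(p)$ contains one cut, which splits it as $\ro^k\mid\rc$ or as $\so\mid\sqc^k$. Accordingly, call $\so$ and the words $\ro^k$ \emph{heads}, and call $\rc$ and the words $\sqc^k$ \emph{tails}, where $k\geq 0$. Then every piece of $w(p)$ is a tail followed by a head, and the first piece has an empty tail.

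A \emph{bracket tree} is a rooted tree in which every vertex is labeled by a tail followed by a head, and the root has an empty tail. Each edge must join a letter $\ro$ to a letter $\rc$, or a letter $\so$ to a letter $\sqc$, and each letter must be used by exactly one edge. By Lemmas \ref{encode} and \ref{tree}, the graph $T(w(p))$, rooted at the first piece, is a bracket tree with $n$ edges.

\begin{proposition}\label{count}
The number of bracket trees with $n$ edges is
\[t_n=\frac{1}{n+1}\binom{3n+1}{n}.\]
\end{proposition}

\begin{proof}
The series $F=\sum_{n\geq 0}t_nx^n$ counts the ways to choose a head together with everything that hangs from it. It also counts the ways to choose a tail together with everything that hangs from it. Indeed, reversing all labels and exchanging $\ro$ with $\sqc$, and $\rc$ with $\so$, interchanges heads and tails.

If the head of the root is $\ro^k$, then each of its $k$ letters is joined to a vertex with tail $\rc$ and an arbitrary head. This case contributes $(xF)^k$.

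If the head of the root is $\so$, then it is joined to one of the $k$ letters of a tail $\sqc^k$, for some $k\geq 1$. This edge, and the head that follows the tail, contribute $xF$. Each of the other $k-1$ letters of the tail is joined to a vertex with head $\so$ and an arbitrary tail, and so contributes $xF$ as well. This case contributes $k(xF)^k$. Summing over $k$, we get
\[F=\sum_{k\geq 0}(k+1)(xF)^k=\frac{1}{(1-xF)^2}.\]
Thus $G=xF$ satisfies $G=x(1-G)^{-2}$, and Lagrange inversion gives
\[t_n=[x^{n+1}]\,G=\frac{1}{n+1}\,[y^n]\,(1-y)^{-2n-2}=\frac{1}{n+1}\binom{3n+1}{n}.\qedhere\]
\end{proof}

The bound now follows.

\begin{theorem}\label{main}
For all $n\geq 1$, we have
\[S_n(1324)\leq \frac{2^n}{n+1}\binom{3n+1}{n}\leq 13.5^n.\]
In particular, $L(1324)\leq 13.5<13.73718$.
\end{theorem}

\begin{proof}
By Lemmas \ref{encode} and \ref{tree}, the map $p\mapsto (T(w(p)),z(p))$ is injective. There are at most $t_n$ choices for the tree and $2^n$ for the binary word, so Proposition \ref{count} gives the first inequality. The second holds because
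\[t_n=\frac{3n+1}{(n+1)(2n+1)}\binom{3n}{n}\leq\binom{3n}{n}\leq\frac{(1+2)^{3n}}{2^{2n}}=\left(\frac{27}{4}\right)^n.\qedhere\]
\end{proof}

\section{The reach of the method}
We never needed to know which bracket trees come from words, and not all of them do. This is what lets us avoid an exact enumeration. It costs nothing on the exponential scale when compared with \cite{bbep}, where dominoes are shown to have growth rate exactly $27/4$.

On the other hand, we allowed $z(p)$ to be any binary word. Restricting this word is how Brignall \cite{brignall} gets below $13.5$, and our argument does not recover his bound. It would be interesting to know whether some of his restrictions can be read directly from the tree $T(w(p))$.

\end{document}
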